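\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
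\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[A short proof of Lang--Vojta for surfaces dominating $\G_m^2$]{A short proof of the Lang--Vojta conjecture over function fields for surfaces dominating $\G_m^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the height bound of Capuano and Turchet for integral points, over a function field, on surfaces of log general type that cover $\G_m^2$. The gcd theorems used in earlier proofs are replaced by one auxiliary polynomial, found by counting dimensions. The constant is explicit, and no hypothesis on the position of the branch curve is needed. The original statement has no exceptional set. We show by an example that one is necessary, and we determine the smallest one.
\end{abstract}

\maketitle

\section{Introduction}

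The Lang--Vojta conjecture says that the $S$-integral points on a variety of log general type over a number field are not Zariski dense. Over the function field of a curve it takes the form of an inequality: outside a proper closed subset, the height of an $S$-integral point should be at most a constant times the Euler characteristic of the curve punctured at $S$.

Corvaja and Zannier treated the complement of a conic and two lines \cite{CZ08}, and then ramified covers of $\G_m^2$ \cite{CZ13}, when the surface is defined over the constant field. The nonsplit versions are due to Turchet \cite{Tur} and to Capuano and Turchet \cite{CT}. Guo, Nguyen, Sun and Wang \cite{GNSW} later handled covers of tori of any dimension, and \cite{GGW} extends their work to Campana points. All these proofs rest on an upper bound for the greatest common divisor of two polynomials evaluated at $S$-units.

This note proves the main theorem of \cite{CT} without such a bound. Let $\calC$ be a nonsingular projective curve over an algebraically closed field $\kappa$ of characteristic zero, and put $K=\kappa(\calC)$. Let $X$ be a nonsingular projective surface over $K$, let $D$ be a normal crossings divisor such that $K_X+D$ is big, and put $Y=X\setminus D$. Fix a model $(\calX,\calD)\to\calC$ of $(X,D)$ and a projective embedding $\varphi$ of $\calX$.

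Let $\calE\to\calC$ be a finite morphism of nonsingular projective curves and let $S\subset\calE$ be finite. An \emph{$S$-integral point} is a morphism $\sigma\colon\calE\to\calX$ over $\calC$ with $\sigma^{-1}(\calD)\subseteq S$. It \emph{lies in} a subset $W\subset Y$ if it sends the generic point of $\calE$ into $W$. We write
\[
 e=[\kappa(\calE):K],\qquad \chi_S(\calE)=2g(\calE)-2+\#S,\qquad \deg\sigma=\deg\sigma^*\varphi^*\calO(1).
\]
A \emph{$\G_m$-curve} is an irreducible closed curve in $Y$ whose normalization is, over $\overline K$, a disjoint union of copies of $\G_m$.

\begin{mainthm}\label{th:main}
Let $\pi\colon Y\to\G_m^2$ be a dominant morphism over $K$.
\begin{enumerate}
\item[(a)] There are a proper closed subset $W\subset Y$ and an explicit constant $C$, both independent of $\calE$ and $S$, such that every $S$-integral point $\sigma$ not lying in $W$ satisfies
\begin{equation}\label{eq:main}
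 \deg\sigma\le C\max\{e,\chi_S(\calE)\}.
\end{equation}
\item[(b)] If $\pi$ is finite, then $Y$ contains only finitely many $\G_m$-curves, and their union is the smallest closed set $W$ outside which a bound of the form \eqref{eq:main} holds.
\end{enumerate}
\end{mainthm}

The constant of part (a) is given in \eqref{eq:C}. As in \cite{CT}, the theorem applies to complements of plane curves.

\begin{mainthm}\label{th:P2}
Let $D\subset\PP^2_K$ be a normal crossings divisor of degree at least $4$ with at least $3$ irreducible components, and let $\calD$ be its closure in $\calX=\PP^2\times\calC$. Then $\PP^2_K\setminus D$ contains only finitely many $\G_m$-curves, and \eqref{eq:main} holds, with $C=C(D,\varphi)$, for all $S$-integral points lying in none of them.
\end{mainthm}

\begin{remark}\label{rmk:statement}
For a section, that is for $\calE=\calC$, inequality \eqref{eq:main} reads $\deg\sigma(\calC)\le C\max\{1,\chi_S(\calC)\}$. This is the bound of \cite{CT}, where it is also assumed that $\pi$ is finite, that the model is log canonical, and that the branch curve misses the three coordinate points of $\PP^2$. The bound is stated there for \emph{all} sections, and in that form it is false: see Example \ref{ex}. In the proof of \cite[Proposition 5.1]{CT}, a relation $u^rv^s=\gamma$ is taken to bound the degree of a section, whereas it only places the section on a curve of bounded degree in the generic fiber. An exceptional set is therefore needed, as in \cite[Theorem 3]{GNSW}, and part (b) identifies the smallest possible one. If $Y$ has no $\G_m$-curve, we obtain the bound for all sections.
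\end{remark}

The idea of the proof is the following. Put $u=\pi\circ\sigma$, and let $A=0$ be the branch curve, of degree $d$. Wherever $\sigma$ meets the ramification divisor outside $S$, the function $A(u)$ has a multiple zero, so we want to show that there are few such zeros. The point $u$ determines a derivation $\delta$ on polynomials, with coefficients of small height, such that $(\delta F)(u)=F(u)'$. If
\[
 F,\ \delta F,\ \dots,\ \delta^{k-1}F\quad\text{all lie in the ideal }(A,\delta A),
\]
then $F(u)$ vanishes to order $k$ at the multiple zeros of $A(u)$, apart from poles of the coefficients involved. When $A$ and $\delta A$ are coprime this ideal has codimension at most $d^2$, while a polynomial of degree $n$ has about $n^2/2$ coefficients. We can therefore take $k$ proportional to $n^2$, although the height of $F(u)$ is only about $n$ times that of $u$.

Section \ref{sec:setting} fixes notation and Section \ref{sec:units} proves the classical facts on $S$-units that we need. The auxiliary polynomial is constructed in Section \ref{sec:zeros}. Section \ref{sec:ram} describes the ramification divisor by polynomials, and Section \ref{sec:proof} deduces Theorem \ref{th:main}. Theorem \ref{th:P2} and the example are in Section \ref{sec:appl}. We quote only general facts: Riemann--Roch for curves, Gauss's lemma, resolution of singularities, Kodaira's lemma and functoriality of heights.

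\subsection{Connections with earlier work}
The passage from ramification to multiple zeros, and the derivation $\delta$, come from \cite{CZ08,CZ13}. To count multiple zeros, \cite{CT} passes to the splitting field of two resultants, estimates its genus, applies the gcd theorem of \cite{CZ08} there, and analyses the multiplicative relations that can occur. The closest work to ours is \cite{GNSW}, which relies instead on the gcd theorem for polynomials with nonconstant coefficients proved in \cite{GSW}. Here Proposition \ref{prop:aux} takes the place of both arguments. It counts multiple zeros without their multiplicities, which is all that Theorem \ref{th:main} requires. Accordingly Theorem \ref{th:zeros} is an explicit weak form of \cite[Theorem 4]{GNSW}, and from that paper we take the idea of finding the exceptional set by specialization.

Lemma \ref{lem:wronskian} is a version, with a worse constant, of the inequalities of Voloch \cite{Vol}, Brownawell--Masser \cite{BM} and Zannier \cite{Zan}. Forms of Lemma \ref{lem:coprime} appear in \cite{CZ08,CT,GSW}. The auxiliary polynomial is in the tradition of Stepanov \cite{Ste}. Its nearest relative is the use of jets by Yamanoi \cite{Yam} and by Noguchi, Winkelmann and Yamanoi \cite{NWY} to show that an entire curve in a semiabelian variety rarely meets a subvariety of codimension two. The small codimension of the ideal generated by two coprime polynomials is also the starting point of \cite{Lev19}. General proofs of Vojta's conjecture were announced in December 2026 (see the account in \cite{Lev26}); nothing below depends on them.

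\section{Setting and notation}\label{sec:setting}

\subsection{Function fields}
In this subsection and in Sections \ref{sec:units} and \ref{sec:zeros}, the curve $\calE$ has genus $g$ and function field $L\supseteq K$, and $\#S\ge3$. Thus $\chi:=\chi_S(\calE)\ge2g+1$. An \emph{$S$-unit} is an element of $L^*$ with no zero or pole outside $S$. We write $\calL(E)$ for the Riemann--Roch space of a divisor $E$.

For a Laurent polynomial $F\neq0$ over $L$, let $\ord_PF$ be the least order at $P$ of its coefficients. Its polar divisor and its height are
\[
 (F)_\infty=\sum_{P\in\calE}\max\{0,-\ord_PF\}\,P,\qquad H(F)=\deg\,(F)_\infty .
\]
For $F\in L$ this is the usual height. For a pair $u=(u_1,u_2)$ we let $H(u)$ be the projective height of $(1:u_1:u_2)$. If $F$ is defined over $K$, then $H(F)=eH_\calC(F)$, where $H_\calC$ is the height computed on $\calC$.

A nonzero coefficient of $F$ has at most $H(F)$ zeros, and the quotient of two of them has height at most $H(F)$. Gauss's lemma states that $\ord_P(FG)=\ord_PF+\ord_PG$. Since $\sum_P\ord_PQ\le0$ for every $Q\ne0$, it gives
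\begin{equation}\label{eq:gauss}
 H(G)\le H(F)\quad\text{if $G$ divides $F$ and some coefficient of $G$ equals $1$.}
\end{equation}

Fix a differential $\omega\ne0$ such that $\Delta:=\dv\omega+S\ge0$. It exists by Riemann--Roch, and $\deg\Delta=\chi$. Put $f'=df/\omega$. Let $\bx$ stand for one or two variables, let $u$ be a corresponding tuple of $S$-units, and write $|m|$ for the maximum norm of an exponent $m$. Define
\[
 \delta\Big(\sum_m c_m\bx^m\Big)=\sum_m\frac{(c_mu^m)'}{u^m}\,\bx^m .
\]
Then $\delta$ is a $\kappa$-linear derivation of $L[\bx]$ that does not raise degrees, and $(\delta F)(u)=F(u)'$.

\begin{lemma}\label{lem:delta}
Let $A\in L[\bx]$ be nonzero, and put $q=\chi+H(A)$ and $E=3(\Delta+(A)_\infty)$, so that $\deg E=3q$ and $\#\supp E\le q$. Then $A$ and $\delta A$ have coefficients in $\calL(E)$. If $F$ has coefficients in $\calL(aE)$ with $a\ge0$, then $\delta F$ has coefficients in $\calL((a+1)E)$.
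\end{lemma}

\begin{proof}
Put $E_0=\Delta+(A)_\infty$. If $c\in\calL(jE_0)$ with $j\ge0$, the poles of $dc+c\,d(u^m)/u^m$ are bounded by $(j+1)E_0+S$. Dividing by $\omega$ gives $(cu^m)'/u^m\in\calL((j+2)E_0)$. Now take $j=1$ and $j=3a$.
\end{proof}

\subsection{Surfaces and their models}\label{sec:models}
Surfaces over $K$ are integral, but need not be geometrically connected. A \emph{model} of $(X,D)$ consists of a projective variety $\calX$ over $\kappa$, a morphism $\rho\colon\calX\to\calC$ with generic fiber $X$, and a closed subset $\calD$ with generic fiber $D$. We write $\pi=(x,y)$, so that $x,y$ are algebraically independent units on $Y$, and we regard Laurent polynomials over $K$ as rational functions on $\calX$. We shall prove Theorem \ref{th:main}(a) with $\deg\sigma=\deg\sigma^*\calH$ for an arbitrary line bundle $\calH$ on $\calX$.

\section{Relations between $S$-units}\label{sec:units}

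For $f\in L^*$ put $\lambda_S(f)=\sum_{P\in S}\max\{0,\ord_Pf\}$. We have $\lambda_S(f_1f_2)\le\lambda_S(f_1)+\lambda_S(f_2)$. If $f$ is an $S$-unit, then $\lambda_S(f)=\lambda_S(1/f)=H(f)$.

\begin{lemma}\label{lem:wronskian}
Let $f=w_1+\dots+w_M$ be a sum of $S$-units in which no nonempty subsum vanishes. Then $\lambda_S(f/w_1)\le M\binom M2\chi$.
\end{lemma}

\begin{proof}
Put $\nu=\binom M2$. Suppose first that the $w_i$ are linearly independent over $\kappa$. Then
\[
 \Omega(w_1,\dots,w_M)=\det\Big(\frac1{w_i}\frac{d^jw_i}{dt^j}\Big)_{1\le i\le M,\ 0\le j<M}\,(dt)^{\otimes\nu}
\]
is nonzero, and does not depend on the choice of $t\in L\setminus\kappa$. Taking for $t$ a local parameter shows that an expression of this shape has poles of order at most $\nu$, and is regular wherever its arguments are units. Also $\Omega(w_1,\dots,w_M)=(f/w_1)\,\Omega(f,w_2,\dots,w_M)$. So the left side is regular outside $S$, and has order at least $\max\{0,\ord_P(f/w_1)\}-\nu$ at $P\in S$. Its degree is $\nu(2g-2)$, whence $\lambda_S(f/w_1)\le\nu\chi$.

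In general, put $w_0=-f$ and choose among $w_1,\dots,w_M$ a basis of their $\kappa$-span. Form a graph on $\{0,\dots,M\}$ by joining each index $j$ outside the basis to the indices $i$ that occur in the expansion of $w_j$. For such an edge the first case gives $\lambda_S(w_j/w_i)\le\nu\chi$, and hence also $\lambda_S(w_i/w_j)\le\nu\chi$ if $j\ne0$. The spans of the connected components are in direct sum and $\sum_{j=0}^M w_j=0$, so each component has sum zero. By hypothesis each component then contains $0$, so the graph is connected. Add the inequalities along a simple path from $0$ to $1$.
\end{proof}

\begin{corollary}\label{cor:units}
Let $F\ne0$ be a Laurent polynomial over $L$ with at most $M$ terms, and let $u$ be a pair of $S$-units.
\begin{enumerate}
\item[(i)] If $F$ has constant term $1$ and no nonempty subsum of its terms vanishes at $u$, then $\lambda_S(F(u))\le M^4(\chi+H(F))$.
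\item[(ii)] If $F(u)=0$, then $H(u^{i-j})\le M^4(\chi+H(F))$ for two distinct exponents $i,j$ occurring in $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Add to $S$ the zeros and poles of the coefficients, so that all terms of $F(u)$ become units. The new Euler characteristic $\chi'$ is at most $\chi+(M+1)H(F)$, and therefore
\[
 M\tbinom M2\chi'+H(F)\le M^4(\chi+H(F)).
\]
For (i), apply Lemma \ref{lem:wronskian} with $w_1=1$. For (ii), take a minimal vanishing subsum $w_0+\dots+w_r$ of $F(u)$ and apply the lemma to $f=-w_0$. This gives $H(w_0/w_1)\le M\binom M2\chi'$, and $w_0/w_1$ is $u^{i-j}$ times a quotient of two coefficients.
\end{proof}

Call a nonzero polynomial \emph{admissible} if it is squarefree and is not divisible by any of the variables. This property is preserved under field extensions.

\begin{lemma}\label{lem:coprime}
Let $A\in L[\bx]$ be admissible of degree $d\ge1$. If $A$ and $\delta A$ are not coprime, then $H(u^m)\le H(A)$ for some $m$ with $0<|m|\le d$.
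\end{lemma}

\begin{proof}
Let $G$ be an irreducible common factor. It has at least two terms, so we may write $G=\bx^i+c\,\bx^j+\cdots$ with $c\ne0$ and $i\ne j$. As $A$ is squarefree, the Leibniz rule shows that $G$ divides $\delta G$. Thus $\delta G=\theta G$ with $\theta\in L$, and both $u^i$ and $cu^j$ have logarithmic derivative $\theta$. It follows that $u^{i-j}/c\in\kappa^*$, and $H(u^{i-j})=H(c)\le H(A)$ by \eqref{eq:gauss}.
\end{proof}

\section{Counting multiple zeros}\label{sec:zeros}

For $f\in L$ put $T_S(f)=\{P\in\calE\setminus S:\ord_Pf\ge2\}$. This section proves the following estimate.

\begin{theorem}\label{th:zeros}
Let $A\in K[x,y]$ be admissible of degree $d\ge1$, with some coefficient equal to $1$. Let $s\ge1$ be an integer and put $n=9d^2s$. There is a proper closed subset $W_A\subset\G_{m,K}^2$, depending only on $A$ and $s$, such that every pair of $S$-units $u\notin W_A$ satisfies
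\[
 \#T_S(A(u))\le\frac{H(u)}s+n^{16}(\chi+H(A)).
\]
\end{theorem}

The main step deals with the pairs $u$ for which no monomial of small degree has small height.

\begin{proposition}\label{prop:aux}
Let $A,s,n$ be as in Theorem \ref{th:zeros}, and put $q=\chi+H(A)$. For every pair $u$ of $S$-units, at least one of the following holds:
\begin{itemize}
\item $\#T_S(A(u))\le H(u)/s+10q$;
\item $H(u^m)\le n^{11}q$ for some $m\in\Z^2$ with $0<|m|\le n$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:coprime} we may assume that $A$ and $B=\delta A$ are coprime. Let $E$ be as in Lemma \ref{lem:delta}, and let $V(a,r)$ be the $\kappa$-vector space of polynomials in $x,y$ of degree at most $r$ with coefficients in $\calL(aE)$. For $a\ge1$, Riemann--Roch gives
\[
 \dim V(a,r)=\ell_aN_r,\qquad\text{where }\ \ell_a=3aq+1-g,\quad N_r=\tbinom{r+2}2 .
\]
Put $N=N_n$ and $k=ns$. Note that $4kd^2=4n^2/9\le N\le n^2$. For $a\ge2$ consider the subspace
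\[
 I_a=A\cdot V(a-1,n-d)+B\cdot V(a-1,n-d)\subseteq V(a,n).
\]

\medskip\noindent\textbf{Step 1.} \emph{There is a nonzero $F\in V(3k,n)$ such that $\delta^jF\in I_{3k+j}$ for $0\le j<k$.}

Suppose that $AQ_1+BQ_2=0$ with $Q_1,Q_2\in V(a-1,n-d)$. By coprimality, $(Q_1,Q_2)=(-BQ,AQ)$ for a polynomial $Q$. Since $A$ has a coefficient equal to $1$, we have $\ord_PA\le0$ for all $P$, so $Q\in V(a-1,n-2d)$ by Gauss's lemma. Hence
\[
 \dim I_a\ge\ell_{a-1}(2N_{n-d}-N_{n-2d})=\ell_{a-1}(N-d^2).
\]
For $a\le4k$, the codimension of $I_a$ in $V(a,n)$ is therefore at most
\[
 (\ell_a-\ell_{a-1})N+\ell_{a-1}d^2\le3q(N+ad^2)\le6qN .
\]
By Lemma \ref{lem:delta}, $\delta^j$ maps $V(3k,n)$ linearly to $V(3k+j,n)$. So we are imposing at most $6kqN$ linear conditions on a space of dimension $(9kq+1-g)N$. This dimension exceeds $6kqN$ because $g\le q$.

\medskip\noindent\textbf{Step 2.} \emph{If $P\in T_S(A(u))$ and $P\notin\supp E$, then $\ord_PF(u)\ge k$.}

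At such a point $\omega$ has no zero or pole, so $f\mapsto f'$ lowers a positive order of vanishing by exactly one. In particular $A(u)$ and $B(u)=A(u)'$ both vanish at $P$. The coordinates of $u$ and the elements of $\calL(aE)$ are regular at $P$. By Step 1, $F(u)^{(j)}=(\delta^jF)(u)$ vanishes at $P$ for all $j<k$, which proves the claim.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

We have $H(F)\le9kq$. If $F(u)\ne0$, it has at most $nH(u)+9kq$ zeros counted with multiplicity, and Step 2 gives
\[
 \#T_S(A(u))\le\frac{nH(u)+9kq}k+\#\supp E\le\frac{H(u)}s+10q .
\]
If $F(u)=0$, then Corollary \ref{cor:units}(ii) gives $m$ with $0<|m|\le n$ and $H(u^m)\le10kN^4q\le n^{11}q$.
\end{proof}

A monomial of small height can be treated as a coefficient. This leaves a problem in one variable, for which a resultant is enough.

\begin{lemma}\label{lem:one}
Let $A\in L[z]$ be admissible of degree at most $d$, where $d\ge1$, and let $v$ be an $S$-unit with $A(v)\ne0$. Then $\#T_S(A(v))\le7d(\chi+H(A))$.
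\end{lemma}

\begin{proof}
Define $\delta$ using $v$, and let $q,E$ be as in Lemma \ref{lem:delta}. If $\deg A=0$ or $H(v)\le q$, then $A(v)$ has at most $(d+1)q$ zeros. Otherwise $A$ and $\delta A$ are coprime by Lemma \ref{lem:coprime}. Their resultant is then a nonzero element of $\calL(2dE)$, so it has at most $6dq$ zeros. It vanishes at each point of $T_S(A(v))\setminus\supp E$, because $A(v)$ and $(\delta A)(v)$ do and $v$ and all coefficients are regular there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zeros}]
For each primitive $m\in\Z^2$ with $|m|\le n$, choose $m^*$ with $|m^*|\le n$ such that $m,m^*$ is a basis of $\Z^2$. In the coordinates $w=\bx^m$, $z=\bx^{m^*}$, all exponents of $A$ have absolute value at most $nd$. Multiplying $A$ by a power of $z$, we obtain $A_m\in K[w^{\pm1}][z]$, of degree at most $2nd$ in $z$ and not divisible by $z$. It is squarefree in $K(w)[z]$, since being squarefree is preserved by localization. Let $\Phi_m\in K[w^{\pm1}]$ be the product of its constant coefficient, its leading coefficient and its discriminant (taken to be $1$ in degree $0$). Then $\Phi_m\ne0$. Define $W_A$ by the equation
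\[
 A\cdot\prod_m\Phi_m(\bx^m)=0 .
\]

Let $u\notin W_A$ and $q=\chi+H(A)$. By Proposition \ref{prop:aux} we may assume that $\gamma=u^m$ has height at most $n^{11}q$ for some $0<|m|\le n$. Dividing $m$ by the gcd of its entries, we may take it primitive. Since $\Phi_m(\gamma)\ne0$, the polynomial $A^*=A_m(\gamma,z)\in L[z]$ is admissible, and
\[
 \chi+H(A^*)\le q+2nd\,H(\gamma)\le n^{13}q .
\]
The function $A^*(u^{m^*})$ is the product of $A(u)\ne0$ and an $S$-unit. So Lemma \ref{lem:one} gives $\#T_S(A(u))\le14nd\cdot n^{13}q\le n^{16}q$.
\end{proof}

\section{The ramification divisor}\label{sec:ram}

Since $x,y$ are algebraically independent units on $Y$, the form
\[
 \eta=\frac{dx}x\wedge\frac{dy}y
\]
is a nonzero section of $\calO_X(K_X+D)$. Let $R$ be the zero divisor of this section. Then $R\sim K_X+D$ is big, and the restriction of $R$ to $Y$ is the ramification divisor of $\pi$.

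\begin{lemma}\label{lem:ram}
\leavevmode
\begin{enumerate}
\item[(i)] There is a nonconstant admissible $A\in K[x,y]$, with some coefficient equal to $1$, that vanishes to order at least $2$ along every component of $R$ meeting $Y$.
\item[(ii)] There are Laurent polynomials $G_1,\dots,G_l$ over $K$, with constant term $1$, such that at every point of $R$ some $G_i$ is regular and vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be a component of $R\cap Y$. If $Z$ dominates a curve in $\G_m^2$, the irreducible equation of that curve vanishes to order at least $2$ along $Z$; otherwise $\pi$ would be unramified at the generic point of $Z$. If $Z$ is contracted, the minimal polynomials over $K$ of $x|_Z$ and $y|_Z$ are two distinct irreducible elements of $K[x,y]$ vanishing on $Z$. Take for $A$ a suitably scaled least common multiple of all these polynomials, or $A=1+x$ if there are none.

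(ii) Let $Z$ be a component of $R$. We first find a Laurent polynomial $G$ with constant term $1$ and $\ord_ZG>0$. If $\ord_Zx=\ord_Zy=0$, take a nontrivial polynomial relation between $x|_Z$ and $y|_Z$, and divide it by one of its terms. Otherwise $Z\subset D$. After a monomial change of coordinates, which changes $\eta$ at most by a sign, we have $\ord_Zx=0$ and $\ord_Zy=r\ne0$. The residue of $\eta$ along $Z$ is $\pm r\,(dx/x)|_Z$, and it is zero because $Z\subset R$. So $x|_Z$ is algebraic over $K$, and we take for $G$ its minimal polynomial, scaled to have constant term $1$.

These polynomials cover all of $R$ except for finitely many closed points. Let $\xi$ be one of them, and consider the vectors $(\ord_{D_i}x,\ord_{D_i}y)$ for the components $D_i$ of $D$ through $\xi$. There are at most two. If there are two, and $t_1,t_2$ are local equations of the components, then their determinant is the value at $\xi$ of $\eta/(\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2})$. This value is zero because $\xi\in R$. In every case, then, some $m\ne0$ is orthogonal to these vectors, and $w=\bx^m$ is a unit at $\xi$. The minimal polynomial of $w(\xi)$ over $K$, scaled as before and evaluated at $w$, is regular and vanishes at $\xi$.
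\end{proof}

\section{Geometric Lang--Vojta for surfaces dominating $\G_m^2$}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Take $A,G_1,\dots,G_l$ from Lemma \ref{lem:ram}. Let $d=\deg A$, let $M$ bound the number of terms of each $G_i$, and let $h$ bound $H_\calC(A)$ and each $H_\calC(G_i)$.

\medskip\noindent\textbf{Step 1.} \emph{Choice of a model.}

Choose a projective birational morphism $\mu\colon\calX'\to\calX$, an isomorphism over $Y$, such that $\calX'$ is nonsingular and the maps $G_i\colon\calX'\to\PP^1$ and $\psi=(1:x:y)\colon\calX'\to\PP^2$ are morphisms. Put $\rho'=\rho\circ\mu$. Let $\calR$ be the closure, with multiplicities, of the pullback of $R$ to the generic fiber of $\calX'$, and let $b$ be its largest multiplicity. By Lemma \ref{lem:ram}(ii), each component of $\calR$ is contained in the zero divisor $G_i^*(0)$ of some $G_i$. Hence
\begin{equation}\label{eq:RG}
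 \calR\le b\sum_{i=1}^lG_i^*(0).
\end{equation}

Let $S_0\subset\calC$ be a finite set, with at least three points, containing the images of the vertical components of $\dv x$, $\dv y$ and $\dv A$ on $\calX'$. Let $U$ be the complement in $\calX'$ of $\mu^{-1}(\calD)$ and of the fibers over $S_0$. On $U$ the functions $x,y$ are units, and Lemma \ref{lem:ram}(i) gives
\begin{equation}\label{eq:RA}
 \dv A\ge2\calR_{\mathrm{red}}\quad\text{on }U.
\end{equation}

Kodaira's lemma states that, given a big divisor and any other divisor on a projective variety, some positive multiple of the first minus the second is linearly equivalent to an effective divisor. Apply it on the generic fiber of $\calX'$, and add fibers to remove the vertical poles. We obtain an integer $a\ge1$, an effective divisor $\mathfrak c$ on $\calC$, of degree $c$ say, and an effective divisor $\calN$ on $\calX'$ such that
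\begin{equation}\label{eq:kodaira}
 a\calR+{\rho'}^*\mathfrak c\sim\mu^*\calH+\psi^*\calO(1)+\calN .
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Choice of $W$.}

Put $s=ablM^4$ and $n=9d^2s$, and let $W_A$ be given by Theorem \ref{th:zeros}. Let $W\subset Y$ be the union of $R\cap Y$, $\calN\cap Y$, $\pi^{-1}(W_A)$, and the zero sets of all nonempty subsums of the terms of each $G_i$. It is a proper closed subset because $\pi$ is dominant.

\medskip\noindent\textbf{Step 3.} \emph{The estimate.}

Let $\sigma$ be an $S$-integral point not lying in $W$, and lift it to $\calX'$. Let $S_1$ be the union of $S$ and the preimage of $S_0$, and put $q=\chi_{S_1}(\calE)+eh$. Since $\sigma$ maps $\calE\setminus S_1$ into $U$, the pair $u=\pi\circ\sigma$ consists of $S_1$-units. By Theorem \ref{th:zeros}, the set $T=T_{S_1}(A(u))$ satisfies
\[
 \#T\le H(u)/s+n^{16}q .
\]
By \eqref{eq:RA}, the divisor $\sigma^*\calR$ is supported on $S_1\cup T$. So \eqref{eq:RG} and Corollary \ref{cor:units}(i), applied with the set $S_1\cup T$, give
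\[
 \deg\sigma^*\calR\le b\sum_{i=1}^l\lambda_{S_1\cup T}(G_i(u))\le blM^4(q+\#T).
\]
Now pull back \eqref{eq:kodaira}. Since $\deg\sigma^*\calN\ge0$ and $\deg\sigma^*\psi^*\calO(1)=H(u)$, we find
\[
 \deg\sigma+H(u)\le s(q+\#T)+ce\le H(u)+s(1+n^{16})q+ce .
\]
The term $H(u)$ cancels. Finally $s(1+n^{16})\le n^{17}$ and $q\le\chi_S(\calE)+e\,\#S_0+eh$. This proves \eqref{eq:main} with
\begin{equation}\label{eq:C}
 C=(9d^2ablM^4)^{17}(1+\#S_0+h)+c,
\end{equation}
where all the quantities involved were chosen independently of $\calE$, $S$ and $\sigma$.
\end{proof}

It remains to identify the smallest exceptional set. This follows from part (a).

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Let $\Gamma$ be a $\G_m$-curve. For a suitable $\calE$, with function field $L$, there is a nonconstant $K$-morphism $f\colon\G_{m,L}\to\Gamma$. For $S$ large enough it extends to a morphism $\G_m\times(\calE\setminus S)\to\calX\setminus\calD$, and there is a nonconstant $S$-unit $v$. The points $f(v^j)$ are $S$-integral, and their degrees tend to infinity with $j$ by functoriality of heights. So a closed set outside which \eqref{eq:main} holds contains infinitely many points of $\Gamma$, and hence contains $\Gamma$. By part (a), there are only finitely many $\G_m$-curves.

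Conversely, let $W$ be as in part (a). We show that a bound \eqref{eq:main} holds on every component of $W$ that is not a $\G_m$-curve. If $\sigma$ lies in a given closed point of $Y$, it factors through the normalization of the closure of that point in $\calX$, so $\deg\sigma$ is a fixed multiple of $e$. We may therefore disregard finitely many closed points.

Let $\Gamma\subset W$ be an irreducible closed curve that is not a $\G_m$-curve, with normalization $\widetilde\Gamma$. As $\pi$ is finite, one of the units $x,y$, say $x$, is nonconstant on $\Gamma$. The geometric components of $\widetilde\Gamma$ thus have at least two points at infinity. They are conjugate and are not isomorphic to $\G_m$, so they are of log general type. The surface
\[
 Y_1=\widetilde\Gamma\times(\PP^1\setminus\{0,1,\infty\})
\]
is then of log general type, and it dominates $\G_m^2$ through $x$ and the coordinate of $\PP^1$. Let $\calG$ be the normalization of the closure of $\Gamma$ in $\calX$. Apply part (a) to the model $\calG\times\PP^1$, with the pullback of $\calH$ as line bundle, and with the union of $\calG\times\{0,1,\infty\}$ and the preimage of $\calD$ as boundary. Let $W_1$ be the resulting exceptional set, and choose $\alpha\in\kappa\setminus\{0,1\}$ such that $\widetilde\Gamma\times\{\alpha\}\not\subset W_1$. Apart from finitely many closed points of $\Gamma$, an $S$-integral point $\sigma$ lying in $\Gamma$ lifts to $\widetilde\sigma\colon\calE\to\calG$, and $(\widetilde\sigma,\alpha)$ is an $S$-integral point of the same degree not lying in $W_1$. This gives the bound on $\Gamma$.
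\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{th:P2}]
Write the equation of $D$ as $f_1f_2f_3=0$, with $f_i$ a form of degree $d_i\ge1$. The $f_i$ have no common zero, since $D$ has normal crossings. Hence $(f_1^{d_2d_3}:f_2^{d_1d_3}:f_3^{d_1d_2})$ is a finite morphism $\PP^2\to\PP^2$, under which the preimage of $\G_m^2$ is $\PP^2\setminus D$. The divisor $K_{\PP^2}+D$ is ample because $\deg D\ge4$, so Theorem \ref{th:main} applies.
\end{proof}

We end with the counterexample announced in Remark \ref{rmk:statement}. The surface is the one used as an illustration in \cite[Section 8]{CT}.

\begin{example}\label{ex}
Let $\calC=\PP^1$ with coordinate $t$, let $S=\{0,\infty\}\cup\{t^4=4\}$, and let $D\subset\PP^2_K$ be given by
\[
 x_0x_1Q=0,\qquad Q=x_2^2-x_0^2-x_1^2-t^2x_0x_1 .
\]
Outside $S$ the fibers of $\calD$ have simple normal crossings. The pair is not isotrivial: the conic $Q=0$ moves in the pencil through the four points $(0:1:\pm1)$, $(1:0:\pm1)$ where it meets the two lines, so their cross-ratio on the conic varies. The map $\pi=(x_0^2:x_1^2:Q)$ is finite. On $Y$ it ramifies along the line $x_2=0$, whose image contains no coordinate point.

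For $j\ge1$ consider the section
\[
 \sigma_j=(1:t^j:1+t^j),\qquad\text{for which}\quad Q(\sigma_j)=(2-t^2)\,t^j .
\]
It is $S$-integral, and it has degree $j+1$ in the Segre embedding of $\PP^2\times\PP^1$, while $\chi_S(\calC)=4$. So no bound holds for all sections. In agreement with Theorem \ref{th:P2}, every $\sigma_j$ lies in the $\G_m$-curve $x_2=x_0+x_1$.

To meet all the assumptions on the model made in \cite[Section 2.3]{CT}, pass to a log resolution, an isomorphism outside the fibers over $S$, on which $\pi$ is a morphism. The degrees of the $\sigma_j$ remain unbounded for every embedding. Nor can the statement be repaired by measuring the image of a section in $\PP^2$. Indeed, in the coordinates $(x_0:x_1/t:x_2)$ the image of $\sigma_j$ is the curve $(1:t^{j-1}:1+t^j)$, which has degree $j$.
\end{example}

\end{document}
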